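\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newcommand{\al}{\alpha}
\newcommand{\alb}{\bar\alpha}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sz}{Szeg\H{o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf An elementary proof of turbulent cascades in the\\[2mm]
truncated \Sz{} equation and related systems}\\[9mm]
{\bf ABSTRACT}
\end{center}

\noindent
Biasi and Evnin proved that the truncated \Sz{} equation has a Lax pair and invariant manifolds of rational functions, that its Sobolev norms grow at most exponentially, and that exponential growth occurs. We give a short, self-contained proof of all four statements. The Lax pair follows from inclusion--exclusion in the resonant sum. The upper bound follows from one Cauchy--Schwarz inequality, without integrability, and extends from $s>1$ to $s>1/2$. The growing solutions are found from the equation for the lowest mode alone, which the conservation laws turn into a linear equation with constant coefficients. We then recover the corresponding results for the $\beta$-\Sz{} equation, including the threshold $\beta=9$ for polynomial growth.

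\vspace{8mm}
\begin{flushright}
{\it ``Il semble que la perfection soit atteinte non quand il n'y a plus\\
rien \`a ajouter, mais quand il n'y a plus rien \`a retrancher.''} \cite{SE}
\end{flushright}

\section{Introduction}

A solution of a Hamiltonian PDE may move its energy to higher and higher frequencies, so that the Sobolev norms not controlled by conservation laws become unbounded \cite{Bourgain}. There are few equations for which this process can be followed for all time. One is the cubic \Sz{} equation of G\'erard and Grellier \cite{GG1,GG2,GG3}. Several of its relatives have explicit solutions with exponentially growing norms, among them the $\al$-\Sz{} equation of Xu \cite{Xu} and the quadratic \Sz{} equation of Thirouin \cite{Th}.

Biasi and Evnin \cite{BE} found that such solutions also appear if one deletes from the cubic \Sz{} equation every interaction that does not involve the lowest mode. They showed that this \emph{truncated \Sz{} equation} keeps a Lax pair and a hierarchy of invariant manifolds, and that faster growth is impossible. They also placed it in a family, the \emph{$\beta$-\Sz{} equations}. Damped versions of this family were studied in \cite{GGH}, and other resonant systems with explicit cascades in \cite{B,BG,BCEI}.

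The proof in \cite{BE} derives the Lax pair from the two Lax pairs of the cubic \Sz{} equation, and again by a longer computation in an appendix. Global existence and the upper bound use a Brezis--Gallou\"et inequality and a bound on the Wiener norm from \cite{Xu}, which rests on the conserved trace norm of a Hankel operator. For the growing solutions, the flow is reduced to three coupled complex ODEs and then to an oscillator in a quartic potential, whose roots have to be located.

Our purpose is to prove the same theorem with less. We use two identities, both read off the equations for the Fourier modes. The first is the Lax equation, obtained by splitting a sum into two overlapping parts. The second is a formula for the flux between modes. With Sobolev weights it gives global existence and the upper bound at once, with no use of the Lax pair, trace norms or logarithmic inequalities. With a weight on the lowest mode only, it gives the growing solutions, and neither the three ODEs nor the quartic potential is needed. We assume no result on \Sz{} equations or Hankel operators.

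Several ingredients have precedents. Our splitting is a Fourier counterpart of the operator identity in \cite[Lemma 1]{GG2}, in a form that allows the couplings to vary. For the quadratic \Sz{} equation, Thirouin \cite[Section 2.4]{Th} bounded the $H^1$ norm by a cancellation that does not need the Lax pair, although he used the Lax pair for $s>1$. Finding the cascades on a special energy level is the idea of Xu \cite{Xu}, followed in \cite{Th,BE}, and changes of variable similar to ours are used for other systems in \cite{B,BG}. The passage from a Lax pair to rational invariant manifolds is the standard one \cite{GG1,Xu}, and we include it for completeness.

Section 2 fixes the notation. Section 3 states and proves the theorem on the truncated equation. Section 4, which is not needed for that theorem, treats general $\beta$. Section 5 contains some closing remarks.

\section{Brief review of the equations and the operators}

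\subsection{Resonant equations}

For $\beta\in\mathbb R$, consider the system
\begin{equation}\label{modes}
i\dot\al_n=\sum_{\substack{m,k,l\ge0\\ n+m=k+l}}C_{nmkl}\,\alb_m\al_k\al_l\quad(n\ge0),\qquad
C_{nmkl}=\begin{cases}1,& nmkl=0,\\ 1-\beta,& nmkl\neq0.\end{cases}
\end{equation}
Put $u=\sum_{n\ge0}\al_nz^n$ with $z=e^{i\theta}$. Let $\Pi$ be the projector onto nonnegative frequencies, $S$ multiplication by $z$, and $S^\dagger u=(u-\al_0)/z$. Then \eqref{modes} is the $\beta$-\Sz{} equation
\begin{equation}\label{pde}
i\partial_tu=\Pi(|u|^2u)-\beta S\Pi(|S^\dagger u|^2S^\dagger u).
\end{equation}
The cubic \Sz{} equation is the case $\beta=0$, and the truncated equation is the case $\beta=1$.

We work in the space $H^s_+$ with norm $\|u\|_{H^s}^2=\sum_{n\ge0}(1+n)^{2s}|\al_n|^2$, where $s>1/2$. Since $H^s(\mathbb S^1)$ is an algebra, \eqref{pde} is an ODE in $H^s_+$ with a bounded cubic right-hand side. Each $u_0\in H^s_+$ thus gives a unique local solution. It is smooth in $t$, depends continuously on $u_0$, and continues as long as its norm stays bounded.

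Let $\phi_n=O((1+n)^{2s})$ be real weights. We insert \eqref{modes} in $\frac d{dt}|\al_n|^2=2\im(\alb_n\,i\dot\al_n)$ and symmetrize in the four indices, as usual:
\begin{equation}\label{flux0}
\frac d{dt}\sum_n\phi_n|\al_n|^2=\frac12\sum_{n+m=k+l}C_{nmkl}(\phi_n+\phi_m-\phi_k-\phi_l)\im(\alb_n\alb_m\al_k\al_l).
\end{equation}
The sums converge absolutely, by the algebra property applied to $\sum|\al_n|z^n$. The quantities
\[
N=\sum_n|\al_n|^2,\qquad E=\sum_nn|\al_n|^2,\qquad
\Ham=\frac14\sum_{n+m=k+l}C_{nmkl}\,\alb_n\alb_m\al_k\al_l
\]
are conserved: the first two by \eqref{flux0}, and the third because $i\dot\al_n=2\,\partial\Ham/\partial\alb_n$.

\subsection{Hankel operators and rational functions}

Following G\'erard and Grellier, define on $L^2_+\cong\ell^2$ the operators $H_uh=\Pi(u\bar h)$, $T_fh=\Pi(fh)$ and
\[
K_u=H_{S^\dagger u},\qquad B_u=\tfrac i2H_u^2-iT_{|u|^2},\qquad C_u=\tfrac i2K_u^2-iT_{|u|^2}.
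\]
In components,
\[
(T_f)_{nm}=\hat f(n-m),\qquad K_uh=\Gamma\bar h,\qquad\Gamma_{nm}=\al_{n+m+1}\qquad(n,m\ge0).
\]
The matrix $\Gamma$ is symmetric, and it is bounded because $\sum|\Gamma_{nm}|^2=E$. So $K_u$ is bounded and antilinear, and $K_u^2=\Gamma\bar\Gamma$ is self-adjoint. A bar on a matrix means entrywise conjugation.

For $D\ge1$, the manifold $\Lc(D)$ consists of the functions $A(z)/B(z)$, where $A$ and $B$ are coprime polynomials, $\max(\deg A,\deg B)=D$, and $B$ has no zero in $|z|\le1$. We write $f\simeq g$ if $f/g$ stays between two positive constants, which may depend on $s$, $\beta$ and $u_0$.

\section{The truncated \Sz{} equation}

The theorem of Biasi and Evnin, in a slightly sharper form, consists of the following properties of \eqref{pde} with $\beta=1$. They hold for every $s>1/2$.
\begin{itemize}
\item Solutions in $H^s_+$ satisfy the Lax equation
\[
\frac{dK_u}{dt}=[C_u-B_{S^\dagger u},K_u].
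\]
\item Every $u_0\in H^s_+$ gives a global solution, and
\begin{equation}\label{upper}
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\big(s\,2^{s+2}\sqrt{NE}\,|t|\big).
\end{equation}
\item Each manifold $\Lc(D)$ is invariant.
\item If $u_0\in\Lc(1)$ and $4\Ham=N^2$, as is the case for $u_0=1+\sqrt2\,z$, then
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\simeq e^{(2s-1)\omega|t|/2},\qquad\omega=\sqrt{N(4E-N)}>0.
\end{equation}
All other solutions in $\Lc(1)$ are bounded in $H^s$.
\end{itemize}
In \cite{BE} the upper bound is stated for $s>1$ with an unspecified rate. Here the rate depends on the data only through $N$ and $E$.

We begin by specializing \eqref{flux0} to $\beta=1$. Only terms with a zero index are present. If two or more indices vanish, the monomial is real and does not contribute. The four possible positions of a single zero contribute equally. Hence
\begin{equation}\label{flux}
\frac d{dt}\sum_n\phi_n|\al_n|^2=2\sum_{k,l\ge1}(\phi_0+\phi_{k+l}-\phi_k-\phi_l)\im(\alb_0\alb_{k+l}\al_k\al_l).
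\end{equation}

\subsection{Upper bound, Lax pair and invariant manifolds}

\begin{proposition}\label{p:upper}
For $\beta=1$ and $s>1/2$, solutions in $H^s_+$ are global and satisfy \eqref{upper}.
\end{proposition}

\begin{proof}
Take $\phi_n=(1+n)^{2s}$, which is increasing and convex. If $1\le k\le l$ and $n=k+l$, then
\[
0\le\phi_0+\phi_n-\phi_k-\phi_l\le\phi_n-\phi_l\le2sk(1+n)^{2s-1}\le s\,2^{s+1}\sqrt{k/n}\,(1+l)^s(1+n)^s,
\]
because $k/(1+n)\le\sqrt{k/n}$ and $1+n\le2(1+l)$. Put $w_n=(1+n)^s|\al_n|$. By \eqref{flux} and the symmetry between $k$ and $l$,
\[
\Big|\frac d{dt}\|u\|_{H^s}^2\Big|\le s\,2^{s+3}|\al_0|\sum_{k,l\ge1}\big(\sqrt k\,|\al_k|\,w_l\big)\,\frac{w_{k+l}}{\sqrt{k+l}}
\le s\,2^{s+3}\sqrt{NE}\,\|u\|_{H^s}^2.
\]
The last step is the Cauchy--Schwarz inequality in $(k,l)$, where we use that fewer than $n$ pairs have $k+l=n$. Integration gives \eqref{upper}, and therefore global existence.
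\end{proof}

The next two propositions hold for every $\beta$, on the interval of existence of the solution.

\begin{proposition}\label{p:lax}
A solution of \eqref{pde} in $H^s_+$, $s>1/2$, satisfies $\dot K_u=[C_u-\beta B_{S^\dagger u},K_u]$.
\end{proposition}

\begin{proof}
Let $T=T_{|u|^2-\beta|S^\dagger u|^2}$. This is a Hermitian matrix with entries
\[
T_{na}=\sum_{k-j=n-a}\epsilon_{jk}\,\alb_j\al_k,
\]
where $\epsilon_{jk}=1$ if $jk=0$ and $\epsilon_{jk}=1-\beta$ otherwise. With $r=n+m+1$, equation \eqref{modes} reads
\[
i\dot\Gamma_{nm}=\sum_{k+l=r+j}C_{rjkl}\,\alb_j\al_k\al_l.
\]
The sum converges absolutely. Each term has $k+l>n+m$, so it has $l>m$ or $k>n$.

In the terms with $l>m$, write $l=a+m+1$. Then $k-j=n-a$ and $C_{rjkl}=\epsilon_{jk}$, so these terms add up to $(T\Gamma)_{nm}$. By symmetry, the terms with $k>n$ add up to $(T\Gamma)_{mn}=(\Gamma\bar T)_{nm}$. The terms counted twice have $k=n+a'+1$, $l=a+m+1$ and $j=a'+a+1$ with $a,a'\ge0$. None of their indices vanishes, so they add up to $(1-\beta)(\Gamma\bar\Gamma\Gamma)_{nm}$. Thus
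\[
i\dot K_u=TK_u+K_uT-(1-\beta)K_u^3=LK_u+K_uL,\qquad L=T-\tfrac12(1-\beta)K_u^2.
\]
As $K_u$ is antilinear, this says that $\dot K_u=[-iL,K_u]$. By definition, $-iL=C_u-\beta B_{S^\dagger u}$.
\end{proof}

\begin{proposition}\label{p:rank}
Each $\Lc(D)$ is invariant under \eqref{pde}.
\end{proposition}

\begin{proof}
The operator $L$ is bounded, self-adjoint and norm-continuous in $t$, so the solution of $\dot U=-iLU$, $U(0)=1$, is unitary. By Proposition \ref{p:lax}, $U^\dagger K_uU$ is constant, that is,
\begin{equation}\label{conj}
K_{u(t)}=U(t)K_{u_0}U(t)^\dagger.
\end{equation}
Hence the rank of $\Gamma$ is conserved. It remains to see that this rank is $D$ exactly on $\Lc(D)$, which is Kronecker's theorem. Each column of $\Gamma$ is $S^\dagger$ applied to the previous one. So the rank is at most $D$ if and only if the $(D+1)$-st column is a combination of the first $D$, say
\[
\al_n+B_1\al_{n-1}+\dots+B_D\al_{n-D}=0\qquad\text{for all }n>D.
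\]
This means that $(1+B_1z+\dots+B_Dz^D)u$ is a polynomial of degree at most $D$. The rank is therefore the least value of $\max(\deg A,\deg B)$ over the representations $u=A/B$. The least value is attained in lowest terms, and then $u\in L^2_+$ excludes zeros of $B$ in $|z|\le1$.
\end{proof}

\subsection{Explicit growth in $\Lc(1)$}\label{s:growth}

The elements of $\Lc(1)$ are given by
\[
\al_0=b,\qquad\al_n=cp^{n-1}\quad(n\ge1),\qquad c\neq0,\quad|p|<1.
\]
Let $M=\sum_{n\ge1}|\al_n|^2>0$ and $q=c\bar p/(1-|p|^2)$. Summing geometric series, we find $M=|c|^2/(1-|p|^2)=E(1-|p|^2)$ and
\begin{equation}\label{bq}
|b|^2=N-M,\qquad|q|^2=E-M,\qquad\sum_{k,l\ge1}\alb_{k+l}\al_k\al_l=Mq.
\end{equation}
The $n$-th Taylor coefficient of $(1-x)^{-2s-1}$ is comparable to $(1+n)^{2s}$. Since $|c|^2=E(1-|p|^2)^2$, it follows that $\|u\|_{H^s}^2\simeq(1-|p|^2)^{1-2s}$, or
\begin{equation}\label{norm}
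\|u\|_{H^s}\simeq y^{s-1/2},\qquad y=1/M.
\end{equation}
So we only need to find $y(t)$.

\begin{proposition}\label{p:growth}
Let $\beta=1$ and $u_0\in\Lc(1)$. If $4\Ham\neq N^2$, all Sobolev norms of $u(t)$ are bounded. If $4\Ham=N^2$, then \eqref{growth} holds for every $s>1/2$.
\end{proposition}

\begin{proof}
By \eqref{bq}, the Hamiltonian is given by $4\Ham=|b|^4+4|b|^2M+4M\re(\bar bq)$. This formula and \eqref{flux} with $\phi_n=\delta_{n0}$ give
\begin{align}
4\Ham-N^2&=M\big(2N-3M+4\re(\bar bq)\big)=M\big(2|b+q|^2-2E+M\big),\label{real}\\
\dot M&=-2M\im(\bar bq).\label{imag}
\end{align}
The brackets in \eqref{real} are bounded in terms of $N$ and $E$. So if $4\Ham\neq N^2$, then $y$ is bounded.

Let $4\Ham=N^2$. Then \eqref{bq} gives the modulus of $\bar bq$ and \eqref{real} gives its real part, so \eqref{imag} yields
\[
(\dot M/M)^2=4(N-M)(E-M)-\big(N-\tfrac32M\big)^2.
\]
With $\Omega=N(4E-N)$, $\kappa=\frac12N+2E$ and $\gamma=\frac74$, this is the first of the equations
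\begin{equation}\label{ode}
\dot y^2=\Omega y^2-2\kappa y+\gamma,\qquad\ddot y=\Omega y-\kappa.
\end{equation}
The second follows by differentiation at every state with $4\Ham=N^2$ and $\dot y\neq0$. These states are dense among those with $4\Ham=N^2$. Indeed, for given $(c,p)$ the latter condition puts $b$ on the circle $|b+q|^2=E-M/2>0$, and if $p\neq0$ then $\im(\bar bq)$ vanishes at only two points of this circle. By \eqref{pde}, $\ddot y$ is a continuous function of the state, so the second equation holds at all times.

Since $y>0$ on $\mathbb R$, we cannot have $\ddot y\le-\kappa<0$ on $\mathbb R$. Thus $\Omega=\omega^2$ with $\omega>0$, and \eqref{ode} gives
\begin{equation}\label{sol}
y=\frac\kappa\Omega+a_+e^{\omega t}+a_-e^{-\omega t},\qquad4\Omega^2a_+a_-=\kappa^2-\Omega\gamma.
\end{equation}
Here $\kappa^2-\Omega\gamma=2N^2-5NE+4E^2>0$. So $a_+$ and $a_-$ have the same sign, which is positive because $y>0$. Hence $y\simeq e^{\omega|t|}$, and \eqref{norm} gives \eqref{growth}.
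\end{proof}

For $u_0=1+\sqrt2\,z$ we have $N=3$, $E=2$ and $4\Ham=9=N^2$. Moreover $y(0)=1/2$ and $\dot y(0)=0$, so that
\[
M(t)=\frac{30}{11+4\cosh(\sqrt{15}\,t)},\qquad\|u(t)\|_{H^s}\simeq e^{(s-1/2)\sqrt{15}\,|t|}.
\]
This completes the proof of the four properties.

\section{The $\beta$-\Sz{} equation}

Propositions \ref{p:lax} and \ref{p:rank} already give the Lax pair and the invariant manifolds for all $\beta$. The other properties of \eqref{pde} listed in \cite{BE} are contained in the following statements.
\begin{itemize}
\item For $s>1$, solutions in $H^s_+$ are global and $\|u(t)\|_{H^s}\le\|u_0\|_{H^s}e^{C|t|}$, where $C$ depends on $s$, $\beta$ and $\|u_0\|_{H^s}$.
\item For $\beta\le0$, every solution in $\Lc(1)$ has bounded Sobolev norms.
\item For $\beta>0$, some solution in $\Lc(1)$ has $\|u(t)\|_{H^s}\simeq e^{(2s-1)\sqrt\beta\,|t|}$ for all $s>1/2$.
\item A solution in $\Lc(1)$ with $\|u(t)\|_{H^s}\simeq t^{2s-1}$ as $t\to\infty$, for all $s>1/2$, exists if and only if $\beta>9$.
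\item If $f(t,z)$ solves the cubic \Sz{} equation, then $zf((1-\beta)t,z^2)$ solves \eqref{pde}.
\end{itemize}
The last statement is immediate from \eqref{modes}: if three of the indices are odd, then so is the fourth, and the coupling is $1-\beta$.

\subsection{Upper bound}

Here we use the Lax pair, through the argument of G\'erard, Guo and Titi \cite[Proposition 3.1]{GGT}. Let $g_j$ be the columns of $\Gamma(0)$ and $e_j$ the standard basis vectors, $j\ge0$. In components, \eqref{conj} says that
\[
\al_{n+m+1}(t)=\sum_j(Ug_j)_n(Ue_j)_m.
\]
Take $m=n$ and $m=n+1$, and sum over $n$. As $U$ is unitary, the Cauchy--Schwarz inequality gives
\[
\sum_{r\ge1}|\al_r(t)|\le2\sum_j\|g_j\|_{\ell^2}\le2\|u_0\|_{H^s}\sum_j(j+2)^{-s}.
\]
For $s>1$, the Wiener norm $\|u\|_W=\sum|\al_n|$ is thus bounded in time. Young's inequality gives the usual product estimate $\|fg\|_{H^s}\le2^s(\|f\|_W\|g\|_{H^s}+\|f\|_{H^s}\|g\|_W)$. Applied to \eqref{pde}, it yields $\|\dot u\|_{H^s}\le C\|u\|_{H^s}$, and the first statement follows from Gronwall's lemma.

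\subsection{Explicit growth in $\Lc(1)$}

The equation for $\al_0$ does not contain $\beta$, so \eqref{imag} is unchanged. The quantity $4\Ham$ gains the term
\[
(1-\beta)\|(S^\dagger u)^2\|_{L^2}^2=(1-\beta)|c|^4\sum_{n\ge0}(n+1)^2|p|^{2n}=(1-\beta)M(2E-M).
\]
With $P=N+(1-\beta)E$, formula \eqref{real} therefore becomes
\begin{equation}\label{realb}
4\Ham-N^2=M\big(2P-(4-\beta)M+4\re(\bar bq)\big)=M\big(2|b+q|^2-\beta(2E-M)\big).
\end{equation}
As before, $y$ is bounded unless $4\Ham=N^2$. For $\beta<0$ this equality is impossible. For $\beta=0$ it forces $b=-q$, and then $\dot M=0$. This proves the second statement.

Let $\beta>0$ and $4\Ham=N^2$. By \eqref{bq}, \eqref{imag} and \eqref{realb}, $(\dot M/M)^2$ equals
\[
Q(M)=4(N-M)(E-M)-\big(P-(2-\tfrac\beta2)M\big)^2=\Omega-2\kappa M+\gamma M^2,
\]
where now
\[
\Omega=4NE-P^2,\qquad\kappa=\tfrac12\beta(4E+P),\qquad\gamma=\tfrac14\beta(8-\beta).
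\]
For given $(c,p)$, the point $b$ again ranges over a circle of positive radius. So both equations \eqref{ode} hold, by the argument of section \ref{s:growth}.

Any values $N,E,M$ with $0<M<\min(N,E)$ and $Q(M)\ge0$ are attained by a state with $4\Ham=N^2$. Indeed, they determine $|b|$, $|c|$ and $|p|$, and $Q(M)\ge0$ says that the phase of $b$ can be chosen to make \eqref{realb} vanish. It thus suffices to choose $N$ and $E$ so that $Q(M)>0$ for small $M>0$.

For exponential growth, take $E=1$ and $N=1+\beta$. Then $Q(0)=\Omega=4\beta>0$, $\kappa=3\beta$ and $\kappa^2-\Omega\gamma=\beta^2(1+\beta)>0$. By \eqref{sol}, $y\simeq e^{2\sqrt\beta\,|t|}$, which proves the third statement.

By \eqref{norm}, the growth in the fourth statement means $y\simeq t^2$. By \eqref{ode}, this happens exactly when $\Omega=0$ and $\kappa<0$, and in that case $Q(M)>0$ for small $M>0$. These two conditions say that $P=-2\sqrt{NE}<-4E$, or equivalently
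\[
\sqrt\beta=1+\sqrt{N/E},\qquad N>4E.
\]
They can be met if and only if $\beta>9$.

\section{Discussion and outlook}

The truncation helps at two points. In Proposition \ref{p:lax}, the terms counted twice are among those it deletes, which is why its Lax equation has no term $K_u^3$. In Proposition \ref{p:upper}, every remaining interaction carries a factor $\al_0$ or $\alb_0$, which is controlled by $N$. For $\beta\neq1$ a sum over low modes takes the place of this factor, and we had to return to integrability.

The lower bound $\Ham\ge-NE$ of \cite{BE} for the truncated equation also follows quickly. For any $u\in H^s_+$, with $M=N-|\al_0|^2$, the Cauchy--Schwarz inequality gives $|\sum_{k,l\ge1}\alb_{k+l}\al_k\al_l|\le M\sqrt E$. Hence
\[
\Ham\ge M\big(|\al_0|^2-|\al_0|\sqrt E\big)\ge-NE/4.
\]

We have not considered the further deformations in appendix B of \cite{BE}, or the numerical observations reported there. For $D>1$, the modulus of the sum in \eqref{bq} is no longer determined by $M$ and $E$, so describing the cascades in $\Lc(D)$ would require an additional idea.

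\end{document}
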